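\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Sn}{\mathfrak{S}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Kum}{\operatorname{Kum}}

\begin{document}

\title{DEFORMATIONS OF HYPERK\"AHLER\\ TANGENT BUNDLES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

This paper determines the deformations of the tangent bundle, over a fixed base, for the two known infinite series of compact hyperk\"ahler manifolds.

By a {\em hyperk\"ahler manifold} we mean a simply connected compact K\"ahler manifold $X$ whose holomorphic $2$-forms are the multiples of a symplectic form $\sigma$. Beauville \cite{Be} constructed two of them in each dimension $2n\geq 4$: the Hilbert scheme of $n$ points on a K3 surface and the generalized Kummer variety. Their K\"ahler deformations are said to be of {\em type} $K3^{[n]}$ and $\Kum_n$. The form $\sigma$ gives a splitting
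\[ \End T_X \simeq \Omega^2_X\oplus S^2\Omega_X . \]
Hodge theory computes the cohomology of the first summand, so the problem lies in the second.

Sections $1$ and $2$ reduce the study of $H^1(X,S^2\Omega_X)$ to the exceptional curves of a resolved quotient. This is enough for Hilbert schemes (Section $3$). For Kummer varieties we also localize at a triple point, where torus weights determine the poles that a cohomology class can have (Section $4$). Obstructions are computed in Section $5$. The outcome is the following

\bigskip

{\bf Theorem.} {\em Let $X$ be a hyperk\"ahler manifold of type $K3^{[n]}$ or $\Kum_n$, of dimension $2n\geq 4$. Then $H^1(X,S^2\Omega_X)=0$. Moreover:

(a) If $X$ is of type $K3^{[n]}$, its tangent bundle is rigid:
\[ \Ext^1(T_X,T_X)=0 . \]

(b) If $X$ is of type $\Kum_n$, then $\Ext^1(T_X,T_X)\simeq\CC^4$, every non-zero first order deformation of $T_X$ is obstructed, and the base of the semi-universal deformation of $T_X$ is the fat point
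\[ \Spec\ \CC[t_1,t_2,t_3,t_4]/(t_1,t_2,t_3,t_4)^2 . \] }

\bigskip

On a K3 surface the tangent bundle has a $90$-dimensional space of first order deformations. Gavran \cite{Ga} proved that it is rigid on fourfolds of type $K3^{[2]}$. Rigidity was expected for all $n\geq 2$; this expectation is recorded by Bottini \cite{Bo}, who constructed an obstructed first order deformation of $T_X$ on fourfolds of type $\Kum_2$. Part (a) confirms the expectation. Part (b) extends Bottini's result to all $n$ and all directions, and identifies the whole deformation space. We know of no earlier result on either question in dimension greater than $4$.

The computation of Section $5$ applies beyond the two series. It shows that $T_X$ is obstructed on every hyperk\"ahler manifold with $b_2\geq 4$ and $b_3\neq 0$. Our proof of the vanishing of $H^1(X,S^2\Omega_X)$, on the other hand, uses Beauville's models, and we do not treat O'Grady's two sporadic types.

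\section{Twistor lines and removable sets}

We collect here the two general facts that allow us to replace $X$ by an open part of a single example.

A hyperk\"ahler metric on $X$ defines a sphere of complex structures $X_L$, called a {\em twistor line}. The complexified real tangent bundle is $E\otimes\CC^2$, where $E$ is associated with the standard representation of the holonomy group $Sp(n)$. The Levi-Civita connection on $E$ is {\em hyperholomorphic}: its curvature has type $(1,1)$ for every $L$. The holomorphic bundle that it defines on $X_L$ is $T_{X_L}$. Hence $S^2E^*$ is hyperholomorphic too, and defines $S^2\Omega_{X_L}$.

\medskip

{\bf Theorem 1.1} (Verbitsky). {\em (a) The dimensions of the cohomology groups of a hyperholomorphic bundle are constant along the twistor line} \cite{V1}.

{\em (b) Two deformation equivalent hyperk\"ahler manifolds are joined by a finite chain of twistor lines} \cite{V2} (see also \cite{Hu}).

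\medskip

{\bf Corollary 1.2.} {\em The dimension of $H^1(X,S^2\Omega_X)$ depends only on the deformation type of $X$.}

\medskip

The second fact is the cohomological form of the Hartogs theorem.

\medskip

{\bf Theorem 1.3} (Scheja \cite{Sch}). {\em Let $F$ be a holomorphic vector bundle on a complex manifold $Z$, and let $\Sigma\subset Z$ be a closed analytic subset of codimension $\geq c$. The restriction $H^i(Z,F)\to H^i(Z\setminus\Sigma,F)$ is bijective for $i\leq c-2$ and injective for $i=c-1$.}

\section{The $A_1$-singularity}

Let $M\to\CC^2/\pm 1$ be the blow-up of the vertex, and $\ell\simeq\PP^1$ the exceptional curve. If $x,y$ are the coordinates on $\CC^2$, then $M$ is covered by two affine planes with coordinates
\[ (p,s)=(x^2,\ y/x),\qquad (p',s')=(y^2,\ x/y) . \]
Symmetric differentials on $M$ are well studied (see \cite{BO, BTV}). We prove the small part that we need.

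\medskip

{\bf Lemma 2.1.} {\em (a) For $r=0,1$, every $\pm1$-invariant polynomial section of $S^r\Omega_{\CC^2}$ is regular on $M$. For $r=2$, such a section is regular on $M$ if and only if its coefficients vanish at the origin.

(b) For $r=0,1,2$, the restriction $H^1(M,S^r\Omega_M)\to H^1(\ell,\Omega_\ell^{\otimes r})$ is an isomorphism.}

\medskip

{\em Proof.} (a) The case $r=0$ is clear. The invariant $1$-forms are generated by $d(x^2)$, $d(xy)$, $d(y^2)$ and
\[ x\,dy-y\,dx=p\,ds=-p'\,ds' , \]
all of which are regular on $M$. Their pairwise products generate the invariant sections of $S^2\Omega_{\CC^2}$ that vanish at the origin. The sections with constant coefficients form an irreducible $GL_2$-module. One of them, $dx^2=dp^2/4p$, has a pole along $\ell$, so every non-zero one does.

(b) We compute \v Cech cohomology of the two charts, one weight of the diagonal torus at a time. Put
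\[ \alpha=dp/p,\qquad \gamma=ds/s,\qquad \alpha'=dp'/p'=\alpha+2\gamma . \]
A weight vector over the intersection $\{s\neq 0\}$ of the charts has the form
\[ p^ks^j f\ =\ (p')^k(s')^{j'} f ,\qquad k\geq 0,\quad j+j'=2k . \]
Here $f$ is a form of degree $r$ in $\alpha,\gamma$ which is divisible by $\gamma^{r-m}$, where $m=\min(k,r)$. The section is regular on the first chart if and only if $\alpha^{r-j}$ divides $f$, and on the second if and only if $(\alpha')^{r-j'}$ divides $f$. A non-positive exponent imposes no condition.

Divide $f$ by $\gamma^{r-m}$. The multiples of $\alpha^e$ and of $(\alpha')^{e'}$ span all binary forms of degree $m$ as soon as $e+e'\leq m+1$. In our case $e+e'=2r-2k$, and for $r\leq 2$ the inequality holds whenever $k\geq 1$. So only $k=0$ contributes to $H^1$. The part with $k=0$ is spanned by the sections $s^j\gamma^r$, and restriction identifies it with the \v Cech complex of $\Omega_\ell^{\otimes r}$.

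\bigskip

Now let a finite group $G$ act on a complex manifold $Z$. Suppose that every non-trivial stabilizer is generated by an involution whose fixed locus has codimension $2$. The points with non-trivial stabilizer form a submanifold $\Delta$. We identify its normal bundle $N$ with the $(-1)$-eigenbundle in $T_Z|_\Delta$. Let $q:Z\to Y=Z/G$ be the quotient map and $\pi:X\to Y$ the blow-up of the singular locus. Since an involution can be linearized, $\pi$ is locally the product of $M\to\CC^2/\pm1$ with an open subset of $\Delta$.

Let $\tau:\PP(N)\to\Delta$ be the bundle of lines in $N$. It has a natural map $j:\PP(N)\to X$ onto the exceptional divisor. Put
\[ \cR=R^1\tau_*S^2\Omega_{\PP(N)} . \]
If $\omega$ is the relative cotangent bundle of $\tau$, then $S^2\Omega_{\PP(N)}$ has a filtration with quotients $\tau^*S^2\Omega_\Delta$, $\tau^*\Omega_\Delta\otimes\omega$ and $\omega^2$. Serre duality along the fibers turns it into an exact sequence
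\begin{equation}\label{R}
0\to\Omega_\Delta\to\cR\to(\End_0N)^*\to 0 ,
\end{equation}
where $\End_0$ stands for traceless endomorphisms.

We will use two kinds of maps. Pull-back by $j$ defines
\[ \rho:\ H^1(X,S^2\Omega_X)\to H^0(\Delta,\cR)^G . \]
Restriction of quadratic forms from $T_Z|_\Delta$ to $N$ defines
\[ \nu_i:\ H^i(Z,S^2\Omega_Z)^G\to H^i(\Delta,S^2N^*)^G . \]

\medskip

{\bf Proposition 2.2.} {\em If $\nu_0$ is surjective and $\nu_1$ is injective, then $\rho$ is injective.}

\medskip

{\em Proof.} In the local product description of $X$ we have
\[ S^2\Omega_X=S^2\Omega_\Delta\ \oplus\ (\Omega_\Delta\otimes\Omega_M)\ \oplus\ S^2\Omega_M . \]
Proper direct images commute with analytification and with taking the product with $\Delta$. So Lemma $2.1$, applied to the three summands, computes the direct images of $S^2\Omega_X$ under $\pi$.

A local section of $\pi_*S^2\Omega_X$ gives an invariant section of $S^2\Omega_Z$ off $\Delta$, which extends across $\Delta$ by the Hartogs theorem. By Lemma $2.1$(a), the sections obtained in this way are exactly those that vanish on $N$. We get an exact sequence
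\begin{equation}\label{C}
0\to\pi_*S^2\Omega_X\to(q_*S^2\Omega_Z)^G\to(q_*S^2N^*)^G\to 0 .
\end{equation}
Its last map induces $\nu_i$ on cohomology. The hypotheses therefore imply that $H^1(Y,\pi_*S^2\Omega_X)=0$. By the Leray spectral sequence, $H^1(X,S^2\Omega_X)$ embeds into $H^0(Y,R^1\pi_*S^2\Omega_X)$. By Lemma $2.1$(b), pull-back by $j$ identifies $R^1\pi_*S^2\Omega_X$ with $(q_*\cR)^G$, and the embedding becomes $\rho$.

\section{Hilbert schemes of K3 surfaces}

Let $S$ be a projective K3 surface. We have $H^1(S,\cO_S)=0$, and the Bochner principle \cite{Be} gives $H^0(S,\Omega_S)=H^0(S,S^2\Omega_S)=0$.

\medskip

{\bf Theorem 3.1.} {\em $H^1(S^{[n]},S^2\Omega)=0$ for all $n\geq 2$.}

\medskip

{\em Proof.} Let $Z\subset S^n$ consist of the $n$-tuples with at least $n-1$ distinct entries, and let $G=\Sn_n$. The complement of $Z$ has codimension $\geq 4$. The manifold $X$ of Section $2$ is then the open subset of $S^{[n]}$ formed by the subschemes supported at $n-1$ or more points, and its complement has codimension $\geq 2$ (see \cite{Be}). By Theorem $1.3$ it suffices to prove that $H^1(X,S^2\Omega_X)=0$.

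The group $G$ permutes the components of $\Delta$ transitively. The component $\Delta_{12}=\{(x,x,x_3,\dots,x_n)\}$ is an open subset of $S^{n-1}$ whose complement has codimension $\geq 2$. Its normal vectors are $(w,-w,0,\dots,0)$. Thus $N$ is the pull-back of $T_S$ by the coordinate $x$, and both $S^2N^*$ and $(\End_0N)^*$ are isomorphic to the pull-back of $S^2\Omega_S$.

By the Hartogs theorem and the K\"unneth formula, these two bundles have no sections over $\Delta_{12}$, and neither does $\Omega_\Delta$. Hence $\nu_0$ is surjective, and $H^0(\Delta,\cR)=0$ by (\ref{R}).

It remains to check that $\nu_1$ is injective. Theorem $1.3$ and the K\"unneth formula give
\[ H^1(Z,S^2\Omega_Z)=H^1(S^n,S^2\Omega_{S^n})=\bigoplus_{i=1}^n pr_i^*H^1(S,S^2\Omega_S) . \]
The mixed terms $pr_i^*\Omega_S\otimes pr_k^*\Omega_S$ do not contribute, since their cohomology starts in degree $2$. An invariant class is therefore of the form $\sum_i pr_i^*\alpha$. On the normal vectors to $\Delta_{12}$ the first two terms agree and the others vanish. So $\nu_1$ takes this class to the pull-back of $2\alpha$ by the coordinate $x$. If $\alpha\neq 0$, this pull-back is non-zero on $S^{n-1}$, and it stays non-zero on $\Delta_{12}$ by Theorem $1.3$.

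Proposition $2.2$ now embeds $H^1(X,S^2\Omega_X)$ into the zero space.

\medskip

{\bf Corollary 3.2.} {\em If $X$ is of type $K3^{[n]}$, $n\geq 2$, then $\Ext^1(T_X,T_X)=0$.}

\medskip

Indeed, $H^1(X,S^2\Omega_X)=0$ by Corollary $1.2$, and $H^1(X,\Omega^2_X)=0$ because $b_3(X)=0$ (see \cite{GS}). This proves part (a) of the Theorem.

\medskip

{\em Control example.} For $n=2$ no subset is removed, and we can compare Euler characteristics. We have $\chi(S,S^2\Omega_S)=-90$ and $\chi(S,\Omega_S)=-20$. The middle term of (\ref{C}) contributes $2\cdot(-90)+\binom{20}{2}=10$, the last term $-90$, and $\cR$ contributes $-110$. So $\chi(S^{[2]},S^2\Omega)=10+90+110=210$. The Riemann--Roch formula with $c_2^2=828$ and $c_4=324$ gives $\chi(\End T)=444$ and $\chi(\Omega^2)=234$, and the difference is again $210$.

\section{Generalized Kummer varieties}

Let $A=V/\Lambda$ be an abelian surface and let $m=n+1\geq 3$. The generalized Kummer variety $K_n\subset A^{[m]}$ consists of the subschemes whose points add up to $0$. In this case the target of $\rho$ is not zero, and the sections in it have to be excluded at the triple points. We first state the local fact that does this.

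Let $H\subset V^{[3]}$ be the smooth fourfold of subschemes with center of mass at $0$, and let $\pi:H\to H_0$ be the Hilbert--Chow map onto the corresponding affine cone. Define
\[ j:\ (V\setminus 0)\times\PP(V)\to H \]
by sending $(z,[w])$ to the union of the point $-2z$ and the double point at $z$ with tangent direction $w$. For a product with $\PP(V)$ the sequence (\ref{R}) has a natural splitting:
\begin{equation}\label{split}
\cR=\Omega\oplus(\cO\otimes U),\qquad U=H^1(\PP(V),\Omega_{\PP(V)}^{\otimes 2}) .
\end{equation}
So pull-back by $j$ assigns to a class $\beta\in H^1(S^2\Omega)$, defined on $H$ or over an open subset of $H_0$, a holomorphic function $\rho(\beta)$ of $z$ with values in $V^*\oplus U$.

\medskip

{\bf The Main Lemma.} {\em Let $B$ be a neighborhood of the vertex in $H_0$, and let $\beta\in H^1(\pi^{-1}(B),S^2\Omega_H)$. If the function $\rho(\beta)$ is constant for small $z$, then this constant is zero.}

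\medskip

The proof is at the end of the section.

\medskip

{\bf Theorem 4.1.} {\em $H^1(K_n,S^2\Omega)=0$ for all $n\geq 2$.}

\medskip

{\em Proof.} Let $\bar Z=\{\sum x_i=0\}\subset A^m$ and $G=\Sn_m$. Let $Z\subset\bar Z$ consist of the $m$-tuples with at least $m-1$ distinct entries. As in Section $3$, the complement of $Z$ has codimension $4$, and the manifold $X$ of Section $2$ is an open subset of $K_n$ whose complement has codimension $\geq 2$ (see \cite{Be}). The component $\Delta_{12}$ of $\Delta$ is obtained by removing a subset of codimension $2$ from the abelian variety
\[ \bar\Delta=\{(x,x,x_3,\dots,x_m)\ :\ 2x+x_3+\dots+x_m=0\}\simeq A^{m-2} . \]
Since $m\geq 3$, we can solve for $x_m$, and the coordinate $x:\bar\Delta\to A$ becomes the projection onto a direct factor. The bundle $N$ is trivial with fiber $V$.

We check the hypotheses of Proposition $2.2$. A section of $S^2N^*$ over $\Delta_{12}$ extends to $\bar\Delta$ and is therefore a constant $\alpha\in S^2V^*$. It is the restriction of the invariant tensor $\frac12\sum_i pr_i^*\alpha$. Thus $\nu_0$ is surjective.

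The tangent space of $\bar Z$ is $V\otimes R$, where $R=\{\sum r_i=0\}\subset\CC^m$. By Theorem $1.3$,
\[ H^1(Z,S^2\Omega_Z)=H^1(A,\cO_A)\otimes R^*\otimes S^2(V^*\otimes R^*) . \]
The $G$-invariant trilinear forms on $\CC^m$ are spanned by $\sum r_ir_i'r_i''$ and by forms divisible by one of $\sum r_i$, $\sum r_i'$, $\sum r_i''$. Only the first survives on $R$. It follows that every invariant class is of the form $\sum_i pr_i^*\alpha$ with
\[ \alpha\in H^1(A,\cO_A)\otimes S^2V^*=H^1(A,S^2\Omega_A) . \]
The map $\nu_1$ takes this class to the pull-back of $2\alpha$ by $x$. For $\alpha\neq0$ the pull-back is non-zero on $\bar\Delta$, and hence on $\Delta_{12}$. Thus $\nu_1$ is injective.

Now let $\beta\in H^1(K_n,S^2\Omega)$. By Theorem $1.3$ and Proposition $2.2$, it suffices to show that $\rho(\beta)$ vanishes on $\Delta_{12}$. There $\PP(N)=\Delta_{12}\times\PP(V)$, so the splitting (\ref{split}) applies. By the Hartogs theorem $\rho(\beta)$ extends to $\bar\Delta$. It therefore consists of a translation invariant $1$-form and a constant $Q\in U$. The $1$-form is invariant under permutations of $x_3,\dots,x_m$. As $dx_3+\dots+dx_m=-2\,dx$, it equals $\theta(dx)$ for some $\theta\in V^*$.

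Choose a point $(o,o,o,x_4,\dots,x_m)\in\bar Z$ with $o,x_4,\dots,x_m$ distinct. For a small neighborhood $B$ of the vertex of $H_0$, the formula
\[ \xi\ \mapsto\ (o+\xi)\cup\{x_4,\dots,x_m\} \]
defines a holomorphic map $e:\pi^{-1}(B)\to K_n$. It carries the exceptional curve with parameter $z$ to the exceptional curve over $(o+z,o+z,o-2z,x_4,\dots,x_m)$, and it preserves the identification of both curves with $\PP(V)$. Hence $\rho(e^*\beta)$ is the constant $(\theta,Q)$. By the Main Lemma, $\theta=0$ and $Q=0$.

\medskip

{\bf Corollary 4.2.} {\em If $X$ is of type $\Kum_n$, $n\geq 2$, then}
\[ \Ext^1(T_X,T_X)=H^1(X,\Omega_X^2)\simeq\CC^4 . \]

This follows from Corollary $1.2$, since $b_3(X)=8$ (see \cite{GS}) and $H^{3,0}(X)=0$.

\bigskip

{\em Proof of the Main Lemma.}

{\em Step 1: passing to weight vectors.} Let $x,y$ be linear coordinates on $V$, and write $z=(u,v)$. We say that an object has {\em weight} $(i,k)$ if the diagonal torus acts on it as on the function $x^iy^k$, and we call $i+k$ its {\em degree}. On algebraic cohomology, $\rho$ is a $GL(V)$-equivariant map
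\[ \rho:\ H^1(H,S^2\Omega_H)\to\CC[u,v]\otimes(V^*\oplus U) . \]
The space $V^*$ has the basis $du,dv$ and lies in degree $1$. The space $U$ is irreducible, with weights $(1,-1)$, $(0,0)$, $(-1,1)$, and lies in degree $0$.

Let $(\theta,Q)$ be the constant value of $\rho(\beta)$. Since $\pi$ is projective, $H^1(H,S^2\Omega_H)$ is a finitely generated graded $\CC[H_0]$-module, and it generates the analytic sheaf $R^1\pi_*S^2\Omega_H$. After shrinking $B$ we can therefore write $\beta=\sum\varphi_i\beta_i$, with $\beta_i$ algebraic and homogeneous and $\varphi_i$ holomorphic on $B$. Expand the $\varphi_i$ into homogeneous terms, and compare the parts of degree $0$ and $1$ in
\[ (\theta,Q)=\sum\varphi_i(z,z,-2z)\,\rho(\beta_i) . \]
We find that both $(0,Q)$ and $(\theta,0)$ are images of algebraic classes.

The image of $\rho$ is a $GL(V)$-submodule. If $Q\neq 0$, it contains all of $U$, so $H^1(H,S^2\Omega_H)$ has a non-zero vector of weight $(1,-1)$. If $\theta\neq 0$, the image contains $(du,0)$, so there is a non-zero class of weight $(1,0)$ whose image has zero $U$-component. We show that neither class exists.

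\medskip

{\em Step 2: polar parts.} We use the first term of the Cousin complex of a torus invariant stratification, as in \cite{Ke}. Let $L\subset H$ be the set of subschemes contained in a line. The line passes through $0$, so $L$ fibers over $\PP(V)$ with fiber $\CC^2$ and is an irreducible divisor. Its complement consists of the subschemes on which $1,x,y$ form a basis of functions, and is affine \cite{Ha}. Put $F=S^2\Omega_H$. Then $H^1(H,F(\infty L))=0$, and the connecting map
\[ H^0(H,F(\infty L)/F)\to H^1(H,F) \]
is onto. Every weight vector in $H^1(H,F)$ thus comes from a polar part $P$ along $L$ of the same weight.

The sheaf $F(\infty L)/F$ is filtered by vector bundles on $L$, so $P$ is determined by its restriction to any open set meeting $L$. We use the chart in which $1,x,x^2$ form a basis. Its points are the ideals
\[ \bigl(\,x^3+ax+b,\ \ y-sx-c\,(x^2+\tfrac23 a)\,\bigr) , \]
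and $L$ is given by $c=0$. The coordinates $a,b,s,c$ have the following weights and degrees:
\[ \begin{array}{c|cccc}
 & a & b & s & c\\ \hline
\text{weight} & (2,0) & (3,0) & (-1,1) & (-2,1)\\
\text{degree} & 2 & 3 & 0 & -1
\end{array} \]

The polar part is a sum of monomials $a^{i}b^{i'}s^lc^{-k}\delta$, where $i,i',l\geq0$, $k\geq 1$, and $\delta$ is a product of two of $da,db,ds,dc$. The degree of such a monomial is $2i+3i'+k+\deg\delta$. If it is at most $1$, then $\delta$ is one of $dc^2$, $dc\,ds$, $ds^2$, of degrees $-2,-1,0$. The second entry of the weight is then $l-k+2$.

For the weight $(1,-1)$ we get $k=l+3$, which makes the degree at least $1$ instead of $0$. So this weight does not occur, and $Q=0$.

For the weight $(1,0)$ we get $k=l+2$ and $2i+3i'+k+\deg\delta=1$. There are exactly two solutions, and hence
\begin{equation}\label{P}
P=\lambda\,\frac{s\,dc^2}{c^3}+\mu\,\frac{dc\,ds}{c^2},\qquad\lambda,\mu\in\CC .
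\end{equation}

\medskip

{\em Step 3: residues.} Fix $z=(u,v)$ with $uv\neq 0$, and consider the curve $j(\{z\}\times\PP(V))$. If the direction of the double point has finite slope $t$, the subscheme lies in our chart, and
\[ a=-3u^2,\qquad b=2u^3,\qquad s=\frac vu+cu,\qquad t=\frac vu+3cu . \]
So $c$ is an affine coordinate on the curve, and the curve meets $L$ only at $c=0$. The polar part (\ref{P}) restricts to
\[ \Bigl(\frac{\lambda v}{u}\,\frac1{c^3}+(\lambda+\mu)\,u\,\frac1{c^2}\Bigr)\,dc^2 . \]
The class of this expression in $U$ is the value at $z$ of the $U$-component of $\rho$. By Serre duality it is detected by the residues against the vector fields $\partial_c$, $c\,\partial_c$, $c^2\partial_c$, which are
\[ 0,\qquad(\lambda+\mu)\,u,\qquad\lambda v/u . \]
If the $U$-component vanishes, then $\lambda=\mu=0$, and the class itself is zero. Hence $\theta=0$, and the Main Lemma is proved.

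\section{Obstructions}

In this section $X$ is any hyperk\"ahler manifold of dimension $2n\geq 4$. The base of the semi-universal deformation of $T_X$ is the zero scheme of the Kuranishi map, a holomorphic germ
\[ \kappa:\ H^1(\End T_X)\to H^2(\End T_X),\qquad \kappa(a)=a\circ a+\text{higher order terms} \]
(see \cite{Ko}). We will detect the Yoneda square $a\circ a$ inside the cohomology ring of $X$.

We use the following results of Looijenga--Lunts \cite{LL} and Verbitsky \cite{V2}. Consider the complex Lie algebra generated by all Lefschetz operators on $H^*(X)$ and their duals. Its elements of degree $0$ that annihilate $1$ form the orthogonal Lie algebra $\fg=\mathfrak{so}(H^2(X,\CC))$ of the Beauville--Bogomolov form. It acts on $H^*(X,\CC)$ by derivations, extending the standard action on $H^2$. It contains the operator $h$ equal to $p-q$ on $H^{p,q}$.

For $\xi\in H^1(X,T_X)$ let $\iota_\xi:H^{p,q}\to H^{p-1,q+1}$ be the contraction. Up to sign, it is the commutator of multiplication by $\iota_\xi\sigma\in H^{1,1}$ with contraction by the bivector $\sigma^{-1}$. The latter is a linear combination of the dual Lefschetz operators of $\operatorname{Re}\sigma$ and $\operatorname{Im}\sigma$. Therefore $\iota_\xi$ belongs to the $(-2)$-eigenspace $\fn\subset\fg$ of $\operatorname{ad}h$. The map $\xi\mapsto\iota_\xi\sigma$ is injective, and both $H^1(X,T_X)$ and $\fn$ have dimension $b_2-2$. So every element of $\fn$ is a contraction.

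Let $\fk=\mathfrak{so}(H^{1,1})\subset\fg$ be the annihilator of $\sigma$ and $\bar\sigma$. It preserves $\fn$ and each $H^{p,q}$. The skew form
\[ \psi(\beta,\beta')=\int_X\beta\,\beta'\,\sigma^{n-1}\bar\sigma^{n-2}\qquad\text{on}\ \ H^{1,2} \]
is $\fk$-invariant, because the semisimple algebra $\fg$ acts trivially on the top cohomology. It is non-degenerate by Poincar\'e duality, since multiplication by $\sigma^{n-1}\bar\sigma^{n-2}$ is an isomorphism $H^{1,2}\to H^{2n-1,2n-2}$.

\medskip

{\bf Lemma 5.1.} {\em Let $\alpha\in H^{2,1}=H^1(X,\Omega_X^2)$, and define $a\in H^1(\End T_X)$ by $\alpha(v,w)=\sigma(av,w)$. Then for all $\xi,\eta\in H^1(X,T_X)$
\begin{equation}\label{mu}
\psi(\iota_\xi\alpha,\iota_\eta\alpha)=\pm\frac1n\int_X\sigma\bigl((a\circ a)\xi,\eta\bigr)\,\sigma^n\bar\sigma^{n-2} ,
\end{equation}
with a sign that does not depend on $\alpha,\xi,\eta$.}

\medskip

{\em Proof.} Up to sign, $\iota_\xi\alpha=\sigma(a\xi,\cdot)$. For tangent vectors $v,w$ we have
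\[ \sigma(v,\cdot)\wedge\sigma(w,\cdot)\wedge\sigma^{n-1}=\pm\frac1n\,\sigma(v,w)\,\sigma^n . \]
The endomorphisms that correspond to $2$-forms are self-adjoint for $\sigma$. Any two of them therefore satisfy $\sigma(a_1v,a_2w)=\sigma(a_2a_1v,w)$. Applying both identities to Dolbeault representatives gives (\ref{mu}).

\medskip

{\bf Theorem 5.2.} {\em If $b_2(X)\geq 4$ and $b_3(X)\neq 0$, then the left side of (\ref{mu}) is not identically zero. In particular, $T_X$ has an obstructed first order deformation.}

\medskip

{\em Proof.} Choose a non-degenerate plane in $H^{1,1}$. Together with $\sigma$ and $\bar\sigma$ it spans a $4$-dimensional space, whose orthogonal algebra is a subalgebra $\mathfrak{sl}_2\oplus\mathfrak{sl}_2\subset\fg$. Choose standard triples $(e_i,h_i,f_i)$ in the two factors so that $h=h_1+h_2$. Then $f_1,f_2\in\fn$ and $h'=h_1-h_2\in\fk$.

On $H^3=H^{2,1}\oplus H^{1,2}$ the eigenvalues of $h$ are $\pm1$. Hence $H^3$ is a sum of copies of the standard representations of the two factors. Take $\xi,\eta$ with
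\[ \iota_\xi=f_1+f_2,\qquad\iota_\eta=f_1-f_2 . \]
On each such copy one sees that $\iota_\xi:H^{2,1}\to H^{1,2}$ is bijective, that $h'$ is invertible, and that $\iota_\eta=-h'\iota_\xi$. Thus
\[ \psi(\iota_\xi\alpha,\iota_\eta\alpha)=-\psi(\beta,h'\beta),\qquad\beta=\iota_\xi\alpha . \]
Since $\psi$ is skew, non-degenerate and $h'$-invariant, the form $\psi(\cdot,h'\cdot)$ is symmetric and non-degenerate. Its quadratic form is therefore non-zero.

\medskip

{\bf Corollary 5.3.} {\em If $X$ is of type $\Kum_n$, $n\geq 2$, then the Yoneda square defines an injective map}
\[ S^2\Ext^1(T_X,T_X)\to\Ext^2(T_X,T_X) . \]

{\em Proof.} Here $b_2=7$, so $\fk=\mathfrak{so}_5\simeq\mathfrak{sp}_4$. By Corollary $4.2$, the space $\Ext^1(T_X,T_X)=H^{2,1}$ has dimension $4$. The element $h'\in\fk$ acts on it invertibly, so it is the standard representation of $\mathfrak{sp}_4$. Its symmetric square is the adjoint representation, which is irreducible.

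The left side of (\ref{mu}) defines a $\fk$-equivariant linear map $S^2H^{2,1}\to\Lambda^2\fn^*$. It is non-zero by Theorem $5.2$, hence injective. By Lemma $5.1$ it factors through the Yoneda square, which is therefore injective as well.

\bigskip

We can now finish the proof of part (b) of the Theorem. Let $\mathfrak m$ be the maximal ideal of the local ring of $\Ext^1(T_X,T_X)\simeq\CC^4$ at the origin, and let $I\subset\mathfrak m^2$ be the ideal generated by the components of $\kappa$. By Corollary $5.3$, $a\circ a\neq0$ for every $a\neq0$, and the quadratic terms of the components of $\kappa$ span $\mathfrak m^2/\mathfrak m^3$. Nakayama's lemma gives $I=\mathfrak m^2$.

\end{document}
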